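\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\nab}{\nabla_\e}
\newcommand{\dv}{\operatorname{div}_\e}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\title[Mean curvature flow of graphs in arbitrary step]
{Regularity for the mean curvature flow of graphs\\
over arbitrary subRiemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mean curvature flow and the total variation flow of a smooth
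graph over a closed subRiemannian manifold stay smooth for all time and converge
exponentially to a constant, with estimates that are stable in the Riemannian
approximation. The vector fields are only required to satisfy H\"ormander's
condition. Long time regularity was previously known in Lie groups of step two.
We also solve the Dirichlet problem for both flows in mean convex domains, and
we obtain uniqueness of viscosity solutions. The main new ingredient is a
gradient bound which uses neither symmetries nor curvature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subRiemannian structure on a manifold $M$ can be described by finitely many
smooth vector fields $X_1,\dots,X_m$ satisfying H\"ormander's condition: for
some $r\in\mathbb N$, called the \emph{step},
\begin{equation}\label{Hor}
\text{the commutators of length at most $r$ span $T_xM$ at every }x\in M.
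\end{equation}
In this paper $M$ is closed and connected, and it carries a smooth positive
density $dx$, with respect to which all integrals and divergences are taken.
The rank of the fields and of their commutators may vary from point to point.

List the commutators of length at most $r$ as $Y_1,\dots,Y_p$, with $Y_i=X_i$
for $i\le m$, and let $d(i)$ be the length of $Y_i$. As in Capogna and Citti
\cite{CC}, for $\e\in[0,1]$ we put $X_i^\e=\e^{d(i)-1}Y_i$ and
\[
\nab u=(X_1^\e u,\dots,X_p^\e u),\qquad
\dv F=\sum_{i=1}^p\Div(F_iX_i^\e),\qquad \Delta_\e=\dv\nab .
\]
For $\e>0$, $\nab$ represents the gradient of a Riemannian metric $g_\e$, and
these metrics collapse to the subRiemannian one as $\e\to0$. Thus $\nabla_0u$
is the horizontal gradient and $\nabla_1u$ is the full gradient. The graph of
$u$ in $M\times\R$ has area $\int W$ and mean curvature $h_\e(u)$, where
\[
W=\sqrt{1+|\nab u|^2},\qquad h_\e(u)=\dv\Big(\frac{\nab u}{W}\Big).
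\]
We study the equation
\begin{equation}\label{flow}
\p_tu=W^\theta\,h_\e(u),\qquad \theta\in\{0,1\}.
\end{equation}
It is the \emph{mean curvature flow} of the graph if $\theta=1$, and the
\emph{total variation flow} if $\theta=0$.

In the Euclidean and Riemannian theory (see \cite{LT,Hu,EH}) long time
existence rests on three estimates:
\begin{itemize}
\item (Gradient bound) the graph does not become vertical in finite time;
\item ($C^{1,\alpha}$ bound) a bounded gradient is H\"older continuous;
\item (Higher order bounds) a H\"older continuous gradient is smooth.
\end{itemize}
The last two concern equations which are uniformly parabolic with respect to
$\nab$. The linear theory behind them is stable as $\e\to0$, by work of
Capogna, Citti and Rea \cite{CCR} and of Capogna and Citti \cite{CC}. The first
estimate is of a different kind. Its classical proof needs a lower bound on
the Ricci curvature of $g_\e$, and this is of order $-\e^{-2}$ already in the
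Heisenberg group. On a Lie group one can differentiate instead along right
invariant fields, which commute with the equation. By this method, together
with barriers available in step two, Capogna, Citti and Manfredini
\cite{CCM1,CCM2} proved long time regularity for both flows over convex domains
in step two groups; see also \cite[Section 8]{CC}. Right invariant derivatives
also play a central role in the recent study \cite{BFF} of mean convex
hypersurfaces in the Heisenberg group.

Step two is also where the literature stops for the $p$-Laplacian
\cite{MZ,CM,CCZ}. Regularity in higher step has been obtained for uniformly
subelliptic equations, in Carnot groups and in related structures \cite{Ca,DM}.
Equation \eqref{flow} is not of this type, since its ellipticity ratio is $W^2$.

\medskip
{\it Our purpose is to show that H\"ormander's condition alone implies all
three estimates, uniformly in $\e$, whatever the step and in the absence of
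any symmetry.}
\medskip

A prototype is the torus $M=(\R/2\pi\mathbb Z)^3$ with
\[
X_1=\p_{x_1},\qquad X_2=\p_{x_2}+\sin x_1\,\p_{x_3}.
\]
This structure is contact where $\cos x_1\ne0$, and it has step three on the
two tori where $\cos x_1=0$. A field that commutes with $X_1$ and $X_2$ is
tangent to these tori. So the derivative of $u$ across them cannot be
estimated by a symmetry.

Our main result is the following.

\begin{thrm}\label{main}
Assume \eqref{Hor}, and let $\theta\in\{0,1\}$ and $\varphi\in C^\infty(M)$.
For each $\e\in[0,1]$ there is a unique solution
\[
u_\e\in C(M\times[0,\infty))\cap C^\infty(M\times(0,\infty))
\]
of \eqref{flow} with $u_\e(\cdot,0)=\varphi$. There are numbers $c_\e$, and
positive constants $C$, $\lambda$, $C_{k,t_0}$ independent of $\e$, such that
\begin{gather}
|\nabla_1u_\e|+|\p_tu_\e|\le C\quad\text{in }M\times(0,\infty),\label{main1}\\
\|u_\e(\cdot,t)-c_\e\|_{C^k(M)}\le C_{k,t_0}\,e^{-\lambda t}
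\quad\text{for all }k\in\mathbb N,\ t\ge t_0>0.\label{main2}
\end{gather}
As $\e\to0$, $u_\e\to u_0$ uniformly in $M\times[0,\infty)$, and all
derivatives converge uniformly in $M\times[t_0,\infty)$ for every $t_0>0$.
\end{thrm}

The method applies to boundary value problems as well. Let
$\Om=\{\Phi>0\}\subset M$, where $\Phi$ is smooth and $d\Phi\ne0$ on
$\p\Om\neq\emptyset$. A H\"ormander system given near the closure of a bounded
domain, for instance in a Lie group, can be extended to a closed manifold, so
this setting is general.

\begin{dfn}\label{mc}
We call $\Om$ \emph{strictly mean convex} if at each $x\in\p\Om$
\begin{equation}\label{mceq}
\Delta_0\Phi-\sum_{i,j=1}^m e_ie_j\,X_iX_j\Phi<0 .
\end{equation}
Here $e=\nabla_0\Phi/|\nabla_0\Phi|$ if $\nabla_0\Phi(x)\ne0$. If
$\nabla_0\Phi(x)=0$, we require \eqref{mceq} for all $e\in\R^m$ with $|e|\le1$.
\end{dfn}

At a non-characteristic point, \eqref{mceq} says that $\p\Om$ has positive
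horizontal mean curvature. Small coordinate balls around a point where
$X_1,\dots,X_m$ have rank at least two are strictly mean convex. Indeed, for
$\Phi=R^2-|x-x_0|^2$ the left side of \eqref{mceq} equals
$-2(\sum_i|X_i|^2-|\sum_ie_iX_i|^2)+O(R)$.

\begin{thrm}\label{dirichlet}
Assume \eqref{Hor} and let $\Om$ be strictly mean convex. There is $\e_0>0$
with the following property. For $\theta\in\{0,1\}$,
$\varphi\in C^\infty(\bar\Om)$ and $\e\in[0,\e_0]$, there is a unique solution
\[
u_\e\in C(\bar\Om\times[0,\infty))\cap C^\infty(\Om\times(0,\infty))
\]
of \eqref{flow} which equals $\varphi$ on the parabolic boundary. It satisfies
\[
|\p_tu_\e|\le C,\qquad |\nabla_1u_\e|\le Ce^{Ct}
\]
with $C$ independent of $\e$. On compact subsets of $\Om\times(0,\infty)$, all
derivatives of $u_\e$ are bounded independently of $\e$ and converge to those
of $u_0$ as $\e\to0$.
\end{thrm}

Our third result concerns weak solutions. For general H\"ormander fields,
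viscosity solutions of the level set flow were constructed in \cite{DDR}.
Uniqueness has been proved for graphs over Carnot groups in \cite{CC09}, and
for level sets in step two Carnot groups and in the roto-translation group in
\cite{BC}. For graphs we obtain it in general.

\begin{cor}\label{visc}
Let $\Om=M$, or let $\Om$ be strictly mean convex, and let
$\varphi\in C(\bar\Om)$. For $\e=0$, equation \eqref{flow} has a unique
continuous viscosity solution $u_0$ equal to $\varphi$ on the parabolic
boundary. Every upper semicontinuous subsolution that is at most $\varphi$
there lies below $u_0$, and the symmetric statement holds for supersolutions.
The Riemannian solutions with data $\varphi$ converge to $u_0$ uniformly on
$\bar\Om\times[0,T]$ for every $T$.
\end{cor}

To prove the gradient bound we differentiate \eqref{flow} in all directions at
once. The commutators produce errors that we do not control pointwise. Measured
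with the degenerate quadratic form of the linearized equation, however, they
have size $|\nabla_1u|^2/W$, and the weight $1/W$ is at most the coefficient
$W^{-\theta}$ of the time derivative. This gives a linear differential
inequality for each moment of $|\nabla_1u|$. For the mean curvature flow the
coefficient $W^{-1}$ itself moves in time, and we absorb its derivative by
coupling the gradient with $\p_tu$. Once all moments are bounded, the
degeneracy of the equation costs a fixed power at each step of a Moser
iteration, and any subelliptic gain outweighs this loss.

Several ingredients are classical. Absorbing commutators with arbitrary
derivatives into a degenerate energy goes back to the linear theory \cite{KN}.
Moser iteration with a fixed loss is familiar from problems with
$(p,q)$-growth \cite{Ma}. Lemma \ref{holder} is the argument of Ladyzhenskaya
and Ural'tseva \cite{LSU,Li}, which was adapted to Lie groups in \cite{CCM2}.

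We point out what is not proved here. Our gradient bound is global: we do not
obtain an interior estimate in terms of the oscillation of $u$ alone. In
Theorem \ref{dirichlet} the bound may grow with time, so convergence to a
smooth minimal graph remains open. Finally, in step two groups the results of
\cite{CCM1,CCM2} allow some weakly convex domains which Definition \ref{mc}
excludes.

\section{Definitions and preliminary results}

We write $\|\cdot\|_q$ for the norm in $L^q(M)$. The spaces $H^s$ and $C^k$ are
the usual ones on $M$. Unless we say otherwise, the positive constants $c,C$
do not depend on $\e$. Since the fields $Y_k$ span $TM$, we can write
\begin{equation}\label{comm}
[Y_k,X_i^\e]=\sum_{l=1}^pc_{ki}^l\,Y_l
\end{equation}
with smooth coefficients whose derivatives of every order are bounded
uniformly in $\e$.

\subsection{Sobolev inequalities}
The subelliptic estimate \cite{RS} states that
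$\|f\|_{H^{1/r}}\le C(\|\nabla_0f\|_2+\|f\|_2)$. Since
$|\nabla_0f|\le|\nab f|$, its consequences hold uniformly in $\e$. Namely,
there is $\gamma\in(1,\infty)$ such that, for $0<\delta\le1$ and with $\bar f$
the mean of $f$,
\begin{gather}
\|f\|_{2\gamma}\le C(\|\nab f\|_2+\|f\|_2),\qquad
\|f-\bar f\|_2\le C\|\nab f\|_2,\label{sob}\\
\|f\|_2\le\delta\|\nab f\|_2+C\delta^{-r}\|f\|_{H^{-1}}.\label{interp}
\end{gather}
These follow from the Sobolev embedding, from the Rellich theorem together with
Chow's theorem, and from interpolation between $H^{1/r}$ and $H^{-1}$. With
$\beta=2-1/\gamma\in(1,2)$, H\"older's inequality gives, on any time interval,
\begin{equation}\label{psob}
\iint |f|^{2\beta}\le C\Big(\sup_t\int f^2+\iint\big(|\nab f|^2+f^2\big)\Big)^\beta .
\end{equation}

\subsection{Linear equations}
Let $A(x,t)$ be a symmetric $p\times p$ matrix with $\lambda_0I\le A\le I$,
where $\lambda_0>0$, and put
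\begin{equation}\label{P}
P=\p_t-\dv(A\nab\,\cdot\,).
\end{equation}
Moser's iteration, with \eqref{psob} and with cut-off functions independent of
$\e$, gives the usual local bound for subsolutions. If $\psi\ge0$ and
$P\psi\le L\psi$ in a bounded open set $O$, and if $O'\Subset O$, then
\begin{equation}\label{locb}
\sup_{O'}\psi\le C(O',O,\lambda_0,L)\iint_O\psi .
\end{equation}

Let $B_\e(x,\rho)$ be the balls of the control distance of
$X_1^\e,\dots,X_p^\e$. By the ball-box theorem \cite{NSW}, for small $\rho$
\begin{equation}\label{balls}
B_1(x,c\rho^r)\subset B_0(x,\rho)\subset B_\e(x,\rho)\subset B_1(x,\rho).
\end{equation}
For a fixed point $(x_0,t_0)$ we set
\[
Q_\rho=B_\e(x_0,\rho)\times(t_0-\rho^2,t_0),\qquad
Q^-_\rho=B_\e(x_0,\rho)\times(t_0-8\rho^2,t_0-7\rho^2).
\]
The doubling and Poincar\'e inequalities hold on these balls uniformly in $\e$
(\cite{CCR} and \cite[Theorems 1.1 and 1.2]{CC}). They imply the weak Harnack
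inequality, which is scale invariant when there are no lower order terms
(\cite[Proposition 7.6]{CC}; see also \cite{SC}). We need only the following
consequence.

\begin{thrm}\label{growth}
There are $\rho_0>0$ and $c=c(\lambda_0)>0$, independent of $\e\in[0,1]$, such
that the following holds for $\rho\le\rho_0$. If $z\ge0$ and $Pz\ge0$ in
$Q_{3\rho}$, and $z\ge\ell$ on at least half of $Q_\rho^-$, then $z\ge c\ell$
in $Q_\rho$.
\end{thrm}

In the last section we also use the $L^q$ theory of Rothschild and Stein
\cite{RS} (see also \cite{BB}), for one fixed value of $\e$ at a time.

\begin{thrm}\label{RS}
Fix $\e\in[0,1]$ and let $q<\infty$ be large enough. Let $\mathcal S$ be the
Banach space of functions $w$ of mean zero such that $w$, $X_i^\e w$ and
$X_i^\e X_j^\e w$ lie in $L^q(M)$. Then $\Delta_\e$ is an isomorphism of
$\mathcal S$ onto the functions of mean zero in $L^q(M)$, and
$\nab:\mathcal S\to C(M;\R^p)$ is compact.
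\end{thrm}

\subsection{The flows}
From now on $\Om$ is either $M$ or a smooth domain in $M$. With
$\nu=\nab u/W$ one has
\begin{equation}\label{nondiv}
W h_\e(u)=\Delta_\e u-\sum_{i,j}\nu_i\nu_jX_i^\e X_j^\e u .
\end{equation}
Hence \eqref{flow} is degenerate parabolic, has smooth coefficients, and does
not contain $u$ undifferentiated.

The \emph{comparison principle} holds whenever one of the two functions is
smooth. Suppose that $u$ is an upper semicontinuous viscosity subsolution, that
$w$ is a smooth supersolution which is continuous up to the boundary, and that
$u\le w$ on the parabolic boundary. Then $u\le w$. Indeed, the definition of
subsolution shows that $u-w-\delta/(T-t)$ has no interior maximum for
$\delta>0$. The same holds with the roles reversed. In particular smooth
solutions are unique.

Let $u$ be a smooth solution with data $\varphi\in C^\infty(\bar\Om)$. By
\eqref{nondiv} there is $\Lambda\ge1$, independent of $\e$, with
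$|Wh_\e(\varphi)|\le\Lambda$. We compare $u$ with constants, then with
$\varphi\pm\Lambda t$, and then with $u(\cdot,\cdot+s)\pm\Lambda s$. This gives
\begin{equation}\label{ut}
\min\varphi\le u\le\max\varphi,\qquad|\p_tu|\le\Lambda .
\end{equation}
If $\Om=M$, the oscillation of $u(\cdot,t)$ is nonincreasing in $t$.

For $\e>0$ the equation is strictly parabolic and the classical theory applies
\cite{LSU,Li}. There is a solution on a maximal interval $[0,T_\e)$. It is
smooth for $t>0$, and $u$ and $\nabla_1u$ are continuous on
$\bar\Om\times[0,T_\e)$. If $T_\e<\infty$, then $\nabla_1u$ is unbounded on
$\Om\times[0,T_\e)$.

\section{Stability of the gradient bound}\label{S:grad}

In this section $\e\in[0,1]$, and $u$ is a smooth solution of \eqref{flow} in
$\Om\times(0,T]$ with $|\p_tu|\le\Lambda$, where $\Lambda\ge1$. Constants may
depend on $\Lambda$, but not on $T$. We set
\[
\xi=\nabla_1u,\quad \tau=\p_tu,\quad V=\sqrt{1+|\xi|^2},\quad
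\sigma=W^{-\theta},\quad a=\frac{I-\nu\otimes\nu}{W}.
\]
The equation becomes $\sigma\tau=\dv\nu$, and
\begin{equation}\label{weights}
1\le W\le V,\qquad W^{-1}\le\sigma\le1 .
\end{equation}
The matrix $a$ is the derivative of $\nu$ with respect to $\nab u$. Its
eigenvalues are $W^{-1}$ and $W^{-3}$. Therefore the norm
$|z|_a=(az\cdot z)^{1/2}$ satisfies
\begin{equation}\label{a}
|az|\le W^{-1/2}|z|_a,\qquad W^{-2}|z|\le W^{-1/2}|z|_a,\qquad
|z|_a\le W^{-1/2}|z|.
\end{equation}
We write $|\nab\xi|_a^2=\sum_k|\nab\xi_k|_a^2$.

\subsection{A differential inequality for the full gradient}

\begin{lemma}\label{key}
Let $\kappa=(4\Lambda)^{-2}$ and $v=V^2(1+\kappa\tau^2)$. There is a smooth
$\R^p$-valued function $B$, with $|B|\le Cv$, such that
\begin{equation}\label{keyineq}
\sigma\,\p_tv+v\,|\p_t\sigma|+\tfrac12|\nab\xi|_a^2
\le\dv\big(a(\nab v+B)\big)+C\,\frac vW .
\end{equation}
\end{lemma}

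\begin{proof}
Let $B_k\in\R^p$ have components $\sum_lc_{ki}^l\xi_l$, so that $|B_k|\le CV$.
By \eqref{comm} we have $Y_k\nab u=\nab\xi_k+B_k$. Hence
\[
Y_k\nu=a(\nab\xi_k+B_k),\qquad
Y_k\sigma=-\theta W^{-2}\,\nu\cdot(\nab\xi_k+B_k).
\]
In the same way
\[
\p_t\nu=a\nab\tau,\qquad \p_t\sigma=-\theta W^{-2}\,\nu\cdot\nab\tau .
\]
Now apply $Y_k$ and $\p_t$ to the equation
$\sigma\tau=\sum_i(X_i^\e\nu_i+\nu_i\Div X_i^\e)$. We obtain
\begin{align}
\sigma\,\p_t\xi_k&=\dv\big(a(\nab\xi_k+B_k)\big)+R_k,\label{eqxi}\\
\sigma\,\p_t\tau&=\dv(a\nab\tau)-\tau\,\p_t\sigma,\label{eqtau}
\end{align}
where
\[
R_k=-\tau\,Y_k\sigma+\sum_{i,l}c_{ki}^l\,Y_l\nu_i+\sum_i\nu_i\,Y_k(\Div X_i^\e).
\]
From \eqref{a} and $1\le V/W$ it follows that
\begin{equation}\label{R}
|R_k|\le C\Big(W^{-1/2}|\nab\xi|_a+\frac VW\Big),\qquad
|\p_t\sigma|\le W^{-1/2}|\nab\tau|_a .
\end{equation}

Write $v=\Psi(\xi,\tau)$, and denote the partial derivatives of $\Psi$ by
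\[
\Psi_k=2(1+\kappa\tau^2)\xi_k,\qquad \Psi_0=2\kappa V^2\tau .
\]
Note that $V^2\le v\le\frac{17}{16}V^2$. Multiply \eqref{eqxi} by $\Psi_k$ and
\eqref{eqtau} by $\Psi_0$, and add. With $B=\sum_k\Psi_kB_k$, which satisfies
$|B|\le Cv$, the result is
\begin{equation}\label{chain}
\sigma\,\p_tv+H=\dv\big(a(\nab v+B)\big)
-\sum_k\nab\Psi_k\cdot aB_k+\sum_k\Psi_kR_k-\Psi_0\,\tau\,\p_t\sigma ,
\end{equation}
where
\[
H=2(1+\kappa\tau^2)|\nab\xi|_a^2
+8\kappa\tau\sum_k\xi_k\,a\nab\xi_k\cdot\nab\tau
+2\kappa V^2|\nab\tau|_a^2 .
\]
The middle term of $H$ is bounded in absolute value by
\[
8\kappa\Lambda V|\nab\xi|_a|\nab\tau|_a
\le|\nab\xi|_a^2+16\kappa^2\Lambda^2V^2|\nab\tau|_a^2 ,
\]
and $16\kappa\Lambda^2=1$. Therefore
\[
H\ge S^2,\qquad\text{where } S^2:=|\nab\xi|_a^2+\kappa V^2|\nab\tau|_a^2 .
\]
We have $|\nab\Psi_k|_a\le CS$, $|B_k|_a\le CVW^{-1/2}$, $|\Psi_k|\le CV$ and
$|\Psi_0|\le CV^2$. Together with \eqref{R}, this bounds the last three terms
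of \eqref{chain}, and also $v|\p_t\sigma|$, by
\[
C\Big(VW^{-1/2}S+\frac{V^2}{W}\Big).
\]
Young's inequality now gives \eqref{keyineq}.
\end{proof}

\subsection{Moments and iteration}
We now assume that $K\ge1$ and
\begin{equation}\label{bdry}
\limsup V\le K\quad\text{at every point of the parabolic boundary of }
\Om\times(0,T],
\end{equation}
and we let constants depend on $K$. The function
\[
y=\Big(\frac{v}{2K^2}-1\Big)_+
\]
vanishes near the parabolic boundary. We extend it by zero to
$M\times(-\infty,T]$ and put $\bar y=\max(y,1)$. Observe that
\begin{equation}\label{large}
W\le Cy^{1/2}\quad\text{and}\quad\sigma\ge cy^{-1/2}
\qquad\text{on the set }\{y>1\}.
\end{equation}

\begin{lemma}\label{moments}
For every $q\ge3$,
\begin{equation}\label{mom}
\frac{d}{dt}\int\sigma y^q+\frac{q^2}{3}\int y^{q-2}|\nab y|_a^2
\le Cq^2\Big(1+\int\sigma y^q\Big),
\end{equation}
with $C$ independent of $q$. Consequently
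$\int\bar y(\cdot,t)^{q-1/2}\le Ce^{Cq^2t}$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Write $y^q=G(v)$. The function $G$ is $C^2$ and convex, and
$0\le G(v)\le vG'(v)$. Hence
\[
\p_t(\sigma G(v))\le G'(v)\big(\sigma\p_tv+v|\p_t\sigma|\big).
\]
Insert \eqref{keyineq} and integrate by parts. Since $|B|_a^2\le Cv^2/W$,
\begin{align*}
\frac d{dt}\int\sigma G(v)
&\le-\int G''(v)\,a\nab v\cdot(\nab v+B)+C\int\frac{vG'(v)}W\\
&\le-\frac12\int G''(v)|\nab v|_a^2+C\int\frac{v^2G''(v)+vG'(v)}{W}.
\end{align*}
Here $G''(v)|\nab v|_a^2=q(q-1)y^{q-2}|\nab y|_a^2$, and
\[
v^2G''(v)+vG'(v)\le q^2y^{q-2}(1+y)^2\le4q^2(1+y^q).
\]
As $W^{-1}\le\sigma\le1$, we obtain \eqref{mom}. Gronwall's lemma yields
$\int\sigma y^q\le e^{Cq^2t}$. Finally $\bar y^{q-1/2}\le1+C\sigma y^q$ by
\eqref{large}.
\end{proof}

\begin{rmrk}
So far we have used only that the $Y_k$ span $TM$, and not that they are
commutators. The bracket condition enters in the next proposition, through
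\eqref{psob}.
\end{rmrk}

\begin{prop}\label{grad}
There is $q_0>3$, depending only on $\beta$, such that for $0<t\le T$
\begin{equation}\label{sup}
\sup_{M\times[t-1,t]}\bar y\le C\int_{t-2}^t\int\bar y^{\,q_0}.
\end{equation}
In particular $V\le Ce^{Ct}$ in $\Om\times(0,T]$, where $C$ depends on $K$ and
$\Lambda$ but not on $\e$ or $T$.
\end{prop}

\begin{proof}
For $q\ge3$ put $F=\bar y^{(q-3/2)/2}$. By \eqref{large} and the inequality
$|z|_a^2\ge W^{-3}|z|^2$,
\[
F^2\le1+C\sigma y^q,\qquad |\nab F|^2\le Cq^2y^{q-2}|\nab y|_a^2 .
\]
Let $t-2\le s<s'\le t-1$. Multiply \eqref{mom} by a function of time which
increases linearly from $0$ at $s$ to $1$ at $s'$ and equals $1$ afterwards.
Integrating, and using $\bar y\ge1$, we find
\[
\sup_{[s',t]}\int F^2+\int_{s'}^t\int\big(|\nab F|^2+F^2\big)
\le\frac{Cq^2}{s'-s}\int_s^t\int\bar y^{\,q}.
\]
By \eqref{psob},
\begin{equation}\label{step}
\int_{s'}^t\int\bar y^{\,\beta(q-3/2)}
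\le\Big(\frac{Cq^2}{s'-s}\int_s^t\int\bar y^{\,q}\Big)^\beta .
\end{equation}
The map $q\mapsto\beta(q-3/2)$ has the repelling fixed point
$q_*=\frac{3\beta}{2(\beta-1)}>3$. For $j\ge0$ set
\[
q_j=q_*+\beta^j,\qquad s_j=t-1-2^{-j},\qquad
I_j=\int_{s_j}^t\int\bar y^{\,q_j}.
\]
Then $q_{j+1}=\beta(q_j-3/2)$, and \eqref{step} gives
$I_{j+1}\le C^{j+1}I_j^\beta$. It follows that $I_j^{\,\beta^{-j}}\le CI_0$ for
all $j$. Since $q_j\beta^{-j}\to1$, we obtain \eqref{sup} as $j\to\infty$. The
last assertion follows from Lemma \ref{moments} with $q=q_0+1/2$.
\end{proof}

\section{Stability of the higher order estimates}

In this section $u$ is a smooth solution of \eqref{flow} in an open set
$O\subset M\times\R$, with $\e\in[0,1]$, $V\le K$ and $|\p_tu|\le\Lambda$. We
define $P$ by \eqref{P} with $A=a/\sigma$, so that $K^{-3}I\le A\le I$.

\begin{prop}\label{higher}
On every compact subset of $O$, each derivative of $u$ of positive order is
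bounded by a constant which depends only on the order, the two sets, $K$,
$\Lambda$ and the structure, and not on $\e$.
\end{prop}

The proof alternates between continuity of the derivatives of one order and
boundedness of those of the next order. It works directly with coordinate
derivatives and does not use Schauder estimates. A bound or a modulus of
continuity is called \emph{uniform} if it holds on compact subsets with the
dependence just described.

\subsection{Continuity}

\begin{lemma}\label{holder}
Let $\eta=(\eta_1,\dots,\eta_N)$ be smooth in an open subset of $O$. Suppose
that $|\eta|\le L$ and
\[
P\eta_k=b\cdot\nab\eta_k+f_k,\qquad |b|+|f|\le L(1+|\nab\eta|),
\]
with the same vector $b$ for all $k$. Then $\eta$ has a uniform modulus of
continuity, which depends also on $L$ and $N$.
\end{lemma}

\begin{proof}
Let $\mu=8L\sqrt N$ and $w_k^\pm=\pm\mu\eta_k+|\eta|^2$. Each of these
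functions $w$ satisfies
\[
Pw=b\cdot\nab w\pm\mu f_k+2\eta\cdot f-2\sum_lA\nab\eta_l\cdot\nab\eta_l
\le C|\nab w|^2+C .
\]
As $w$ is bounded, $Pe^{\lambda_1w}\le C_0$ for suitable constants
$\lambda_1,C_0>0$. Thus
\[
z=\sup_{Q_{3\rho}}e^{\lambda_1w}-e^{\lambda_1w}+C_0(t-t_0+9\rho^2)
\]
satisfies $z\ge0$ and $Pz\ge0$ in $Q_{3\rho}$.

Put $\omega(\rho)=\sum_{k,\pm}\osc_{Q_\rho}w_k^\pm$. Choose the index $k$ for
which $\ell=\osc_{Q_{3\rho}}\eta_k$ is largest. Then
$\osc_{Q_{3\rho}}|\eta|^2\le\mu\ell/4$. Consequently
$\omega(3\rho)\le C\ell$, and in $Q_{3\rho}$
\[
\Big(\sup_{Q_{3\rho}}w_k^+-w_k^+\Big)+\Big(\sup_{Q_{3\rho}}w_k^--w_k^-\Big)
\ge\mu\ell-2\osc_{Q_{3\rho}}|\eta|^2\ge\frac{\mu\ell}2 .
\]
One of the two terms on the left is at least $\mu\ell/4$ on half of
$Q_\rho^-$. Theorem \ref{growth}, applied to the corresponding function $z$,
gives
\[
\sup_{Q_\rho}w\le\sup_{Q_{3\rho}}w-c\ell+C\rho^2 .
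\]
Hence $\omega(\rho)\le(1-c)\,\omega(3\rho)+C\rho^2$. By iteration
$\omega(\rho)\le C\rho^{\alpha_0}$ for some $\alpha_0>0$. Since
$2\mu\eta_k=w_k^+-w_k^-$, the lemma follows from \eqref{balls}.
\end{proof}

The lemma applies to $\eta=\xi$. Indeed, $X_i^\e u=\e^{d(i)-1}\xi_i$, so $a$
and $\sigma$ are smooth functions of $\xi$ and
$|\nab a|+|\nab\sigma|\le C|\nab\xi|$. Dividing \eqref{eqxi} by $\sigma$, we
obtain the required form with
\[
b=-a\nab(\sigma^{-1}),\qquad f_k=\sigma^{-1}\big(\dv(aB_k)+R_k\big).
\]
Thus \emph{the full spatial gradient of $u$ has a uniform modulus of
continuity}.

\subsection{Boundedness}
We work in a coordinate chart. Let $D^ju$ be the vector of all spatial
coordinate derivatives of order $j$, and put
\[
\Gamma_j=1+\sum_{i=1}^j\big(|D^iu|+|\nab D^iu|\big).
\]

\begin{lemma}\label{leibniz}
For every $j\ge1$,
\[
|PD^ju|\le C\sum\Gamma_{i_1}\cdots\Gamma_{i_l},
\]
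where the sum is over $l\ge2$ and positive integers with $i_1+\dots+i_l=j+1$.
\end{lemma}

\begin{proof}
By \eqref{nondiv} the equation has the form
$\p_tu=\sum_{i,k}A_{ik}X_i^\e X_k^\e u+A_0$, where $A$ and $A_0$ are smooth
functions of $(x,\nab u)$. The commutator $[\p^\alpha,X_i^\e]$ has order at
most $|\alpha|$, and
\[
[\p^\alpha,X_i^\e X_k^\e]=[\p^\alpha,X_i^\e]X_k^\e+X_i^\e[\p^\alpha,X_k^\e].
\]
Hence
\[
|\p^\alpha\nab u|+\big|[\p^\alpha,X_i^\e X_k^\e]u\big|\le C\Gamma_{|\alpha|}
\quad\text{for }|\alpha|\ge1,
\]
and $|\p^\alpha X_i^\e X_k^\e u|\le C\Gamma_{|\alpha|+1}$ for $|\alpha|\ge0$.

Apply $\p^\alpha$, with $|\alpha|=j$, to the equation. The term in which all
the derivatives fall on $X_i^\e X_k^\e u$ differs from
$\dv(A\nab\p^\alpha u)$ by at most $C\Gamma_1\Gamma_j$. The other terms are
bounded as stated, by the Leibniz and chain rules and because $\Gamma_1\ge1$.
\end{proof}

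\begin{proof}[Proof of Proposition \ref{higher}]
We prove by induction on $j$ that $Du,\dots,D^ju$ are uniformly bounded and
that $D^ju$ has a uniform modulus of continuity. This suffices, because time
derivatives are then controlled by the equation. The case $j=1$ was settled
above. Let $j\ge2$, assume the claim for $j-1$, and set
\[
\eta=D^{j-1}u,\qquad\zeta=D^ju,\qquad Z=\sqrt{1+|\zeta|^2},\qquad
\Gamma=\Gamma_{j-1}.
\]
The quantities $\Gamma_i$ with $i\le j-2$ are bounded. Moreover
\[
\Gamma\le C(1+|\nab\eta|)\le CZ,\qquad \Gamma_j\le C(Z+|\nab\zeta|).
\]
In the bound of Lemma \ref{leibniz} for $P\eta$, each product has at most two
factors $\Gamma_{j-1}$. In the bound for $P\zeta$, each product other than
$\Gamma_1\Gamma_j$ has at most three. Therefore
\begin{equation}\label{Pbounds}
|P\eta|\le C\Gamma^2,\qquad |P\zeta|\le C\Gamma\big(|\nab\zeta|+\Gamma Z\big).
\end{equation}

\emph{Step 1: a subsolution.} Let
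$U_\rho=\{|x-x_0|<\rho,\ |t-t_0|<\rho\}$ and
$g=|\eta-\eta(x_0,t_0)|^2$. Given $\delta>0$, the inductive hypothesis provides
a uniform radius $\rho_1$ such that $g\le\delta^2$ in $U_{\rho_1}$. If $\delta$
is small, \eqref{Pbounds} gives in $U_{\rho_1}$
\[
PZ^2\le-c|\nab\zeta|^2+C_1\Gamma^2Z^2,\qquad Pg\le-c_1\Gamma^2+C,\qquad
|\nab g|\le2\delta\Gamma ,
\]
with constants independent of $\delta$. Put $L=(2C_1+2)/c_1$ and
$\psi=Z^2(1+Lg)$. If $L\delta^2\le1$, then $Z^2\le\psi\le2Z^2$ and
\begin{align*}
P\psi&=(1+Lg)PZ^2+LZ^2Pg-2L\,A\nab Z^2\cdot\nab g\\
&\le-c|\nab\zeta|^2-2\Gamma^2Z^2+CLZ^2+CL\delta\,\Gamma Z|\nab\zeta| .
\end{align*}
We fix $\delta$ so small that the last term is absorbed. Then in $U_{\rho_1}$
\begin{equation}\label{psi}
P\psi+c\big(|\nab\zeta|^2+\Gamma^2Z^2\big)\le C\psi,\qquad
|\nab\psi|\le CZ\big(|\nab\zeta|+\Gamma Z\big).
\end{equation}

\emph{Step 2: an integral bound.} Let $J(\rho)=\iint_{U_\rho}Z^2$ and
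$\rho_1/2\le\rho<R\le\rho_1$. Take $\chi\in C_0^\infty(U_R)$ with
$0\le\chi\le1$, $\chi=1$ on $U_\rho$, and first derivatives bounded by
$C/(R-\rho)$. Multiply the first inequality in \eqref{psi} by $\chi^2$ and
integrate by parts. The second inequality in \eqref{psi} allows us to absorb
the term containing $\nab\psi$, and we get
\[
\iint|\nab(\chi\zeta)|^2\le\frac{C}{(R-\rho)^2}\,J(R).
\]
The components of $\zeta$ are derivatives of the bounded function $\eta$, so
$\|\chi\zeta\|_{H^{-1}}\le C/(R-\rho)$ at each time. Now apply \eqref{interp}
to $\chi\zeta$, with the parameter equal to a small multiple of $R-\rho$. This
gives
\[
J(\rho)\le\tfrac12J(R)+C(R-\rho)^{-2-2r}.
\]
The standard iteration lemma \cite[Lemma 6.1]{Gi} yields $J(\rho_1/2)\le C$.

\emph{Step 3: conclusion.} By Step 2, \eqref{psi} and \eqref{locb}, the
function $\zeta$ is uniformly bounded. So now all $\Gamma_i$ with $i\le j-1$
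are bounded, including $\Gamma_1$. Lemma \ref{leibniz} then gives
$|P\zeta|\le C(1+|\nab\zeta|)$. Lemma \ref{holder}, with $b=0$, shows that
$\zeta$ has a uniform modulus of continuity. This completes the induction.
\end{proof}

\section{Application I: Long time existence and uniqueness}\label{S:exist}

We first verify \eqref{bdry} on the lateral boundary.

\begin{lemma}\label{barrier}
Let $\Om$ be strictly mean convex. There is $\e_0>0$ such that for every
$\varphi\in C^\infty(\bar\Om)$ and $0<\e\le\e_0$ the solution with data
$\varphi$ satisfies $|\nabla_1u|\le C$ on $\p\Om\times(0,T_\e)$. The constant
depends only on the structure, $\Om$ and $\varphi$.
\end{lemma}

\begin{proof}
We claim that there is $\e_0>0$ such that
\begin{equation}\label{collar}
\Delta_\e\Phi-\sum_{i,j}e_ie_jX_i^\e X_j^\e\Phi\le-\e_0,
\qquad e=\frac{\nab\Phi+z}{\sqrt{s^2+|\nab\Phi+z|^2}},
\end{equation}
at all points where $0\le\Phi\le\e_0$, whenever $\e\le\e_0$, $|z|\le\e_0$ and
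$0<s\le\e_0$.

If not, there is a sequence of counterexamples with $\e_0\to0$. Along a
subsequence the points converge to some $x\in\p\Om$, and the vectors $e$
converge to a vector of length at most one. If $\nabla_0\Phi(x)\ne0$, this
limit is $\nabla_0\Phi/|\nabla_0\Phi|$. All terms that contain a field $X_i^\e$
with $i>m$ tend to zero. In the limit we contradict \eqref{mceq}, and the claim
is proved.

Let $w_\pm=\varphi\pm L\Phi$, with $L$ large. Apply \eqref{nondiv} to $w_\pm$
and use \eqref{collar} with $s=1/L$ and $z=\pm\nab\varphi/L$. We get
\[
\pm\sqrt{1+|\nab w_\pm|^2}\;h_\e(w_\pm)\le C\|\varphi\|_{C^2}-L\e_0\le0
\quad\text{in }\{0<\Phi<\e_0\}.
\]
We may also assume $L\e_0\ge\osc\varphi$. Then \eqref{ut} shows that
$w_-\le u\le w_+$ on the parabolic boundary of this collar, and hence inside
it by comparison. So $|u-\varphi|\le L\Phi$ near $\p\Om$, which proves the
lemma.
\end{proof}

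\begin{proof}[Proof of Theorem \ref{dirichlet}, and of existence in Theorem \ref{main}]
We treat both cases together, with $\e_0=1$ if $\Om=M$. Let $0<\e\le\e_0$. By
\eqref{ut} and Lemma \ref{barrier}, the hypotheses of Section \ref{S:grad} hold
for every $T<T_\e$, with $\Lambda$ and $K$ independent of $\e$ and $T$.
Proposition \ref{grad} gives
\begin{equation}\label{expo}
|\nabla_1u_\e|\le Ce^{Ct}.
\end{equation}
Hence $T_\e=\infty$.

The functions $u_\e$ are therefore equi-Lipschitz on $\bar\Om\times[0,T]$ for
each $T$. By Proposition \ref{higher}, all their derivatives are bounded on
compact subsets of $\Om\times(0,\infty)$. Along a sequence $\e\to0$ they
converge to a smooth solution $u_0$ of the subRiemannian flow. This solution
attains the data and satisfies the same bounds.

Smooth solutions are unique, so the whole family converges. By the same
argument $\e\mapsto u_\e$ is continuous on $[0,\e_0]$, both in
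$C(\bar\Om\times[0,T])$ and in $C^\infty_{loc}(\Om\times(0,\infty))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{visc}]
Take smooth functions $\varphi^j\to\varphi$ uniformly, and let $u_\e^j$ be the
corresponding smooth solutions. By comparison,
$|u_\e^j-u_\e^l|\le\sup|\varphi^j-\varphi^l|$. So $u_\e^j$ converges as
$j\to\infty$, uniformly in $(x,t,\e)$, to a continuous viscosity solution
$u_\e$. Since $u_\e^j\to u_0^j$ for each $j$, we also have $u_\e\to u_0$
uniformly on $\bar\Om\times[0,T]$.

Let $w$ be an upper semicontinuous subsolution with $w\le\varphi$ on the
parabolic boundary. As $u_0^j$ is smooth, the comparison principle gives
$w\le u_0^j+\sup|\varphi^j-\varphi|$. Letting $j\to\infty$, we get $w\le u_0$.
Supersolutions are treated in the same way, and uniqueness follows.
\end{proof}

\section{Application II: Asymptotic behavior on closed manifolds}

In this section $\Om=M$. It remains to replace \eqref{expo} by a bound which is
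independent of time. The first step shows that a graph with bounded mean
curvature and almost minimal area has small slope.

\begin{lemma}\label{flat}
Fix $\e\in[0,1]$ and $\Lambda>0$. There is $\delta=\delta(\e,\Lambda)>0$ such
that every $u\in C^\infty(M)$ with $|h_\e(u)|\le\Lambda$ and
$\int(W-1)\le\delta$ satisfies $|\nab u|\le1$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\e$. Let $\|\cdot\|$ be the norm of the
space $\mathcal S$ of Theorem \ref{RS}, and put
$[w]=\sup|\nab w|$, so that $[w]\le C\|w\|$.

The function $f=h_\e(u)=\dv\nu$ has mean zero. Let $w_0=\Delta_\e^{-1}f$. Then
$\|w_0\|\le C\Lambda$. Since $|\nu|^2\le2(W-1)$, any sequence of such functions
$f$ with $\delta\to0$ tends to zero in distributions, and hence weakly in
$L^q$. By the compactness in Theorem \ref{RS}, $[w_0]$ is as small as we wish
when $\delta$ is small.

Let $\mathcal N(w)=\Delta_\e w-h_\e(w)$. This is the divergence of a smooth
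function of $\nab w$ which vanishes to third order at the origin. Hence
$\mathcal N(w)$ has mean zero, $\mathcal N(0)=0$, and for $[w],[w']\le1$
\[
\|\mathcal N(w)-\mathcal N(w')\|_q
\le C\big([w]+[w']\big)\big(1+\|w\|+\|w'\|\big)\|w-w'\| .
\]
Choose $R>0$ small, depending on $\Lambda$, and then $\delta$ small. The map
$z\mapsto\Delta_\e^{-1}\mathcal N(w_0+z)$ is then a contraction of the ball
$\{\|z\|\le R\}$ into itself, and $[w_0+z]\le1$ on this ball.

If $z$ is the fixed point, $w=w_0+z$ solves $h_\e(w)=f=h_\e(u)$. Test this
identity with $u-w$. The map $\zeta\mapsto\zeta/\sqrt{1+|\zeta|^2}$ is strictly
monotone, so $\nab u=\nab w$. The lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We write $u=u_\e$. Let $\bar u(t)$ be the mean of $u(\cdot,t)$, and let
$E(t)=\int(W-1)$.

\emph{Step 1: decay of the area.} Since $h_\e(u)=\sigma\tau$ and $\sigma\le1$,
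\[
E'=\int\nu\cdot\nab\tau=-\int\sigma\tau^2\le-\|h_\e(u)\|_2^2 .
\]
Also $W-1\le|\nab u|^2/W$. Therefore
\begin{equation}\label{E}
E\le\int\nu\cdot\nab u=-\int(u-\bar u)\,h_\e(u)
\le\|u-\bar u\|_2\,(-E')^{1/2}.
\end{equation}
As $u$ is bounded, $E^2\le-CE'$, and so $E(t)\le C/t$.

\emph{Step 2: a bound for fixed $\e$.} In this step constants may depend on
$\e$. We have $|h_\e(u)|\le\Lambda$ by \eqref{ut}. By Step 1 and Lemma
\ref{flat}, $W\le\sqrt2$ for all large $t$. For such $t$, the quantities $a$
and $\sigma$ are bounded below. Integrating \eqref{keyineq} over $M$, we get
\[
\frac d{dt}\int\sigma v+c\,\|\nab\xi\|_2^2\le C\big(1+\|\xi\|_2^2\big).
\]
Now $\|\xi\|_{H^{-1}}\le C\sup|\varphi|$. So \eqref{interp} gives
$\frac d{dt}\int\sigma v\le C-\int\sigma v$. Hence $\int v$ is bounded in time.

Define $y$ as in Section \ref{S:grad}; condition \eqref{bdry} holds by
\eqref{expo}. Then $\int y$ is bounded in time. By \eqref{sob} and H\"older's
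inequality, for every $\delta>0$
\[
\int y^{q_0}\le\delta\,\|\nab y^{q_0/2}\|_2^2+C_\delta\Big(\int y\Big)^{q_0}.
\]
Inserting this in \eqref{mom} we find, for large $t$,
\[
\frac d{dt}\int\sigma y^{q_0}\le C-\int\sigma y^{q_0}.
\]
So $\int y^{q_0}$ is bounded in time, and by \eqref{sup} so is $\sup_MV$.

Proposition \ref{higher}, applied on time translates of a fixed cylinder, now
bounds all derivatives of $u$ for $t\ge1$. Since $E(t)\to0$, \eqref{sob} gives
$u-\bar u\to0$ in $L^2(M)$. By interpolation,
\begin{equation}\label{C1}
u(\cdot,t)-\bar u(t)\to0\quad\text{in }C^1(M)\text{ as }t\to\infty .
\end{equation}

\emph{Step 3: uniformity in $\e$.} Suppose that $V(\cdot,t_1)\le2$ at some time
$t_1>0$. Apply Propositions \ref{grad} and \ref{higher} with $t_1$ as initial
time. They give a constant $C_2$, independent of $\e$ and $t_1$, such that
\[
V\le C_2\ \text{ in }M\times[t_1,t_1+2],\qquad
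\|\nabla_1u(\cdot,t_1+1)\|_{C^1(M)}\le C_2 .
\]
We interpolate the second bound with the oscillation of $u$, which is
nonincreasing in time. This gives $\delta_0>0$, independent of $\e$ and $t_1$,
such that the property
\begin{equation}\label{trap}
V(\cdot,t_1)\le2\quad\text{and}\quad\osc_Mu(\cdot,t_1)\le\delta_0
\end{equation}
implies the same property at time $t_1+1$. By induction, \eqref{trap} implies
$V\le C_2$ for all $t\ge t_1$.

Let $\e_*\in[0,1]$. By \eqref{C1} there is a time $t_1$ at which $u_{\e_*}$
satisfies \eqref{trap} with strict inequalities. By the continuity in $\e$
proved in Section \ref{S:exist}, \eqref{trap} holds at the same time for all
$\e$ near $\e_*$. We cover $[0,1]$ by finitely many such neighborhoods and use
\eqref{expo} for earlier times. Together with \eqref{ut}, this proves
\eqref{main1}.

\emph{Step 4: exponential decay.} By \eqref{main1} and \eqref{sob},
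\[
\|u-\bar u\|_2^2\le C\|\nab u\|_2^2\le CE ,
\]
with $C$ independent of $\e$. Then \eqref{E} gives $E\le-CE'$. Consequently
$\|u-\bar u\|_2\le Ce^{-2\lambda t}$ for some $\lambda>0$ independent of $\e$.

By Proposition \ref{higher}, all Sobolev norms of $u-\bar u$ are bounded for
$t\ge t_0$, uniformly in $\e$. The inequality
$\|f\|_{H^k}^2\le C\|f\|_2\|f\|_{H^{2k}}$ and the Sobolev embedding yield
\[
\|u-\bar u\|_{C^k}\le C_{k,t_0}e^{-\lambda t}\qquad\text{for every }k.
\]
By the equation, $\p_tu$ and all its derivatives decay at the same rate. So
$\bar u(t)$ converges at this rate to a limit $c_\e$, and \eqref{main2}
follows.

Finally, $u_\e\to u_0$ on bounded time intervals by Section \ref{S:exist}. The
uniform decay extends this convergence to $M\times[0,\infty)$, and extends the
convergence of the derivatives to $M\times[t_0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} {\sc Baspinar, E., and Citti, G.}
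Uniqueness of viscosity mean curvature flow solution in two sub-Riemannian
structures. {\em SIAM J. Math. Anal. 51} (2019); arXiv:1610.06031.

\bibitem{BFF} {\sc Bombardieri, G., Fogagnolo, M., and Franceschi, V.}
Mean-convex horizontal mean curvature flow in the Heisenberg group.
arXiv:2610.38929 (2026).

\bibitem{BB} {\sc Bramanti, M., and Brandolini, L.}
{\em H\"ormander operators}. World Scientific, 2023.

\bibitem{Ca} {\sc Capogna, L.}
Regularity for quasilinear equations and $1$-quasiconformal maps in Carnot
groups. {\em Math. Ann. 313} (1999), 263--295.

\bibitem{CC09} {\sc Capogna, L., and Citti, G.}
Generalized mean curvature flow in Carnot groups.
{\em Comm. Partial Differential Equations 34} (2009), 937--956.

\bibitem{CC} {\sc Capogna, L., and Citti, G.}
Regularity for subelliptic PDE through uniform estimates in multi-scale
geometries. {\em Bull. Math. Sci. 6} (2016), 173--230; arXiv:1504.04762.

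\bibitem{CCM1} {\sc Capogna, L., Citti, G., and Manfredini, M.}
Uniform Gaussian bounds for subelliptic heat kernels and an application to the
total variation flow of graphs over Carnot groups.
{\em Anal. Geom. Metr. Spaces 1} (2013), 255--275.

\bibitem{CCM2} {\sc Capogna, L., Citti, G., and Manfredini, M.}
Regularity of mean curvature flow of graphs on Lie groups free up to step 2.
{\em Nonlinear Anal. 126} (2015), 437--450.

\bibitem{CCR} {\sc Capogna, L., Citti, G., and Rea, G.}
A subelliptic analogue of Aronson--Serrin's Harnack inequality.
{\em Math. Ann. 357} (2013), 1175--1198.

\bibitem{CCZ} {\sc Capogna, L., Citti, G., and Zhong, X.}
Lipschitz regularity for solutions of the parabolic $p$-Laplacian in the
Heisenberg group. {\em Ann. Fenn. Math. 48} (2023).

\bibitem{CM} {\sc Citti, G., and Mukherjee, S.}
Regularity of quasi-linear equations with H\"ormander vector fields of step
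two. {\em Adv. Math. 408} (2022); arXiv:2110.04377.

\bibitem{DDR} {\sc Dirr, N., Dragoni, F., and von Renesse, M.}
Evolution by mean curvature flow in sub-Riemannian geometries: a stochastic
approach. {\em Commun. Pure Appl. Anal. 9} (2010), 307--326.

\bibitem{DM} {\sc Domokos, A., and Manfredi, J. J.}
Nonlinear subelliptic equations. {\em Manuscripta Math. 130} (2009), 251--271.

\bibitem{EH} {\sc Ecker, K., and Huisken, G.}
Mean curvature evolution of entire graphs.
{\em Ann. of Math. 130} (1989), 453--471.

\bibitem{Gi} {\sc Giusti, E.}
{\em Direct methods in the calculus of variations}. World Scientific, 2003.

\bibitem{Hu} {\sc Huisken, G.}
Non-parametric mean curvature evolution with boundary conditions.
{\em J. Differential Equations 77} (1989), 369--378.

\bibitem{KN} {\sc Kohn, J. J., and Nirenberg, L.}
Degenerate elliptic-parabolic equations of second order.
{\em Comm. Pure Appl. Math. 20} (1967), 797--872.

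\bibitem{LSU} {\sc Ladyzhenskaya, O. A., Solonnikov, V. A., and Ural'tseva, N. N.}
{\em Linear and quasi-linear equations of parabolic type}.
American Mathematical Society, 1968.

\bibitem{LT} {\sc Lichnewsky, A., and Temam, R.}
Pseudosolutions of the time-dependent minimal surface problem.
{\em J. Differential Equations 30} (1978), 340--364.

\bibitem{Li} {\sc Lieberman, G. M.}
{\em Second order parabolic differential equations}. World Scientific, 1996.

\bibitem{Ma} {\sc Marcellini, P.}
Regularity and existence of solutions of elliptic equations with $p,q$-growth
conditions. {\em J. Differential Equations 90} (1991), 1--30.

\bibitem{MZ} {\sc Mukherjee, S., and Zhong, X.}
$C^{1,\alpha}$-regularity for variational problems in the Heisenberg group.
{\em Anal. PDE 14} (2021), 567--594.

\bibitem{NSW} {\sc Nagel, A., Stein, E. M., and Wainger, S.}
Balls and metrics defined by vector fields. I. Basic properties.
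{\em Acta Math. 155} (1985), 103--147.

\bibitem{RS} {\sc Rothschild, L. P., and Stein, E. M.}
Hypoelliptic differential operators and nilpotent groups.
{\em Acta Math. 137} (1976), 247--320.

\bibitem{SC} {\sc Saloff-Coste, L.}
{\em Aspects of Sobolev-type inequalities}. Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
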